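\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{CAT(0) Shephard groups that are not virtually special}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finitely generated Coxeter group has a finite-index subgroup that embeds in a right-angled Artin group. We show that this fails for Shephard groups, even for those that Goldman proved to be $\mathrm{CAT}(0)$. The obstruction is the presence of an affine subdiagram from an explicit list. Among the diagrams whose spherical subdiagrams define finite Shephard groups, we determine all the virtually special ones of affine type and all the simply laced ones.
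\end{abstract}

\maketitle

\section{Introduction}

Shephard groups take their name from the symmetry groups of regular complex polytopes. They are obtained from Artin groups by prescribing the orders of the standard generators. We use the conventions of Goldman \cite{Gol23}.

An \emph{extended Coxeter diagram} $\Gamma$ is a Coxeter diagram on a finite set $S$, with edge labels $m_{st}$, together with a label $p_s\in\{2,3,\dots,\infty\}$ on each vertex. We require $p_s=p_t$ whenever $m_{st}$ is odd. Write $A_\Gamma$ and $W_\Gamma$ for the Artin and Coxeter groups of the underlying diagram. The \emph{Shephard group} of $\Gamma$ is
\[
G_\Gamma=A_\Gamma\big/\langle\!\langle\, s^{p_s}: p_s<\infty\,\rangle\!\rangle .
\]
We call $\Gamma$ \emph{Coxeter} if every $p_s$ is $2$. Subdiagrams are always full. A linear diagram is written $p[m]q[m']r\cdots$, with the edge labels in brackets.

Call $\Gamma$ \emph{locally finite} if $G_{\Gamma'}$ is finite for every subdiagram $\Gamma'$ with $W_{\Gamma'}$ finite. Goldman proved two theorems about such diagrams \cite{Gol23}. The group $G_\Gamma$ is $\mathrm{CAT}(0)$ provided $\Gamma$ has no subdiagram $3[3]3[3]3[3]3$, and it is cocompactly cubulated provided $W_\Gamma$ is of type FC.

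For Coxeter groups, a great deal of cubical structure survives outside type FC. Every $W_\Gamma$ acts properly on a $\mathrm{CAT}(0)$ cube complex \cite{NR03}, and Haglund and Wise \cite{HW10} showed that $W_\Gamma$ is \emph{virtually special}. For a finitely generated group this means that some finite-index subgroup embeds in a right-angled Artin group \cite{HW08}. The same holds for the Shephard groups known as Dyer groups, which have finite index in Coxeter groups \cite{Soe22}. It is natural to expect locally finite diagrams to behave in the same way. We show that they do not.

\subsection{Description of results}

We use the following labelled affine diagrams.
\begin{itemize}
\item $\widetilde A_n(p)$, $n\ge2$, is a cycle of $n+1$ edges labelled $3$, with every vertex labelled $p$.
\item $\widetilde C_n(p,q,r)$, $n\ge 2$, is $p[4]q[3]\cdots[3]q[4]r$ on $n+1$ vertices.
\item $\widetilde B_n(p,q)$, $n\ge3$, is the diagram $\widetilde B_n$ with label $p$ on the leaf of the edge labelled $4$, and label $q$ elsewhere.
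\item $\widetilde G_2(p,q)$ is $p[3]p[6]q$.
\end{itemize}
The main theorem needs no finiteness assumption.

\begin{thm}\label{thm:main}
Suppose that an extended Coxeter diagram $\Gamma$ has one of the following subdiagrams, where $p,q\ge3$ and $r$ is arbitrary:
\[
\widetilde A_n(p),\qquad \widetilde C_2(p,q,r),\qquad \widetilde G_2(p,2),\qquad \widetilde G_2(2,p),\qquad \widetilde B_3(2,p),\qquad \widetilde C_3(2,p,2).
\]
Then $G_\Gamma$ is not virtually special.
\end{thm}

The smallest examples are the groups that map onto Mostow's complex reflection groups \cite{Mos80}.

\begin{cor}\label{cor:triangle}
For $p=3,4,5$, the group
\[
\langle\, a,b,c \mid a^p=b^p=c^p=1,\ aba=bab,\ bcb=cbc,\ cac=aca\,\rangle
\]
is $\mathrm{CAT}(0)$, but none of its finite-index subgroups embeds in a right-angled Artin group or in a Coxeter group.
\end{cor}

In two families of locally finite diagrams, Theorem \ref{thm:main} is the only obstruction.

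\begin{thm}\label{thm:affine}
Let $\Gamma$ be locally finite, connected and of affine type, with at least three vertices. The following are equivalent.
\begin{enumerate}
\item $G_\Gamma$ is virtually special.
\item $G_\Gamma$ is virtually a direct product of free groups.
\item $\Gamma$ is Coxeter, or is one of $\widetilde C_n(p,2,r)$, $\widetilde B_n(p,2)$, $\widetilde C_2(2,q,2)$.
\end{enumerate}
Moreover, if $\Gamma$ is any locally finite diagram with $G_\Gamma$ virtually special, then every connected affine subdiagram of $\Gamma$ with at least three vertices is as in \textup{(3)}.
\end{thm}

\begin{thm}\label{thm:laced}
Let $\Gamma$ be locally finite and connected, with $m_{st}\in\{2,3\}$ for all $s\neq t$. Then $G_\Gamma$ is virtually special if and only if it is finite or $\Gamma$ is Coxeter.
\end{thm}

The proof of Theorem \ref{thm:main} uses the fact that affine Artin groups are fundamental groups of algebraic varieties. If such a group maps to a right-angled Artin group, then any Zariski dense representation in $\PGL_n(\C)$ that factors through this map virtually factors through the group of a curve. We exhibit representations of Hecke algebras that cannot factor in this way.

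\begin{remark}
The principle that K\"ahler subgroups of right-angled Artin groups come from curves is due to Py \cite{Py13}. Related results are in Delzant--Gromov \cite{DG05} and Delzant--Py \cite{DP19}. The work closest to ours is that of Wu and Ye \cite{WY26}, who use quasi-projectivity and actions on trees to show that pure braid groups are not virtually special. Proposition \ref{prop:curve} is a form of the same principle, and we claim no novelty for the idea.

Failure of virtual specialness does not pass to quotients, so the results for Artin groups do not by themselves decide the question for Shephard groups. What we add is an obstruction that survives when the generators have finite order, together with the classifications above. Goldman \cite{Gol24} found a different source of non-Coxeter behaviour, namely infinite two-generator subgroups that prevent a Shephard group from being $\mathrm{CAT}(0)$. No such standard subgroups occur for locally finite diagrams.
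\end{remark}

\begin{remark}
These results fall short of a classification of cubulated Shephard groups. We do not rule out proper actions on $\mathrm{CAT}(0)$ cube complexes that are not virtually special. Our obstruction uses a subgroup $\Z^2$, so it says nothing about word hyperbolic Shephard groups. We also do not decide whether Shephard groups are residually finite.
\end{remark}

\subsection{Organization of paper}

Section \ref{sec:curves} treats maps from quasi-projective groups to right-angled Artin groups. Section \ref{sec:reps} constructs the representations. Theorem \ref{thm:main} is proved in Section \ref{sec:obstruction}, and Theorems \ref{thm:affine} and \ref{thm:laced} in Section \ref{sec:class}.

\section{Quasi-projective groups and right-angled Artin groups}\label{sec:curves}

A group is \emph{quasi-projective} if it is the fundamental group of a smooth connected quasi-projective complex variety. Such groups are finitely generated. By the Riemann existence theorem, their finite-index subgroups are again quasi-projective.

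We shall twice use the classical fact that a nontrivial finitely generated normal subgroup of a free group has finite index.

\subsection{Free quotients}

We need the following theorem of Arapura \cite[Prop.~V.1.7]{Ara97}. Let $U$ be a smooth connected quasi-projective variety, and put
\[
\Sigma(U)=\{\chi\in\Hom(\pi_1U,\C^*) : H^1(U,\C_\chi)\ne0\}.
\]
Then every positive-dimensional irreducible component of $\Sigma(U)$ through the trivial character equals $f^*\Hom(\pi_1C,\C^*)$, for some surjective morphism $f\colon U\to C$ onto a smooth curve with connected general fibre.

\begin{lemma}\label{lem:fibre}
Let $K$ be quasi-projective, and let $\phi\colon K\to F$ be a surjection onto a non-abelian free group. There is a finitely generated normal subgroup $N$ of $K$ such that $\phi(N)=1$ and every abelian subgroup of $K/N$ is cyclic.
\end{lemma}

\begin{proof}
Write $K=\pi_1U$. For each character $\chi$ of $F$ we have $H^1(F,\C_\chi)\neq0$, and inflation is injective on $H^1$. Hence the connected torus $\phi^*\Hom(F,\C^*)$ lies in $\Sigma(U)$. By Arapura's theorem it lies in $f^*\Hom(\pi_1C,\C^*)$ for some $f\colon U\to C$ as above.

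Over a Zariski open set $C^0\subset C$ the map $f$ is a topological fibre bundle \cite{Ver76}. Let $U^0=f^{-1}(C^0)$, and let $N$ be the image in $K$ of the fundamental group of a fibre over $C^0$. This group is finitely generated. It is normal in $K$, because $\pi_1U^0\to K$ is onto.

Every character pulled back from $C$ is trivial on $N$. So $\phi(N)\subset[F,F]$. Thus $\phi(N)$ is a finitely generated normal subgroup of infinite index in $F$, and is trivial.

The kernel of $\pi_1U^0\to K$ is normally generated by the meridians of the components of $U\setminus U^0$. Each meridian maps to a conjugate of a positive power of a loop around a point of $C\setminus C^0$. Therefore $K/N$ is the fundamental group of an orientable $2$-orbifold. Since it surjects onto $F$, it is a Fuchsian group, and its abelian subgroups are cyclic.
\end{proof}

\subsection{The factorization}

Let $R$ be a finitely generated right-angled Artin group and $v$ a standard generator. Let $R'$ be generated by the other standard generators, and let $R_v\le R'$ be generated by those that commute with $v$. The presentation $R=\langle R',v\mid [v,R_v]=1\rangle$ gives
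\[
R=F(X)\rtimes R',\qquad X=R'/R_v,
\]
where $F(X)$ is the free group on $X$. For a finite-index subgroup $B\le R'$, there is a homomorphism
\[
\pi_B\colon F(X)\rtimes B\longrightarrow F(B\backslash X)
\]
that kills $B$ and sends each element of $X$ to its orbit.

The subgroup $R_v$ is a retract of the residually finite group $R'$, so it is separable. Hence each finite subset of $X$ injects into $B\backslash X$ for some $B$, and then for all smaller $B$. In particular:
\begin{equation}\label{eq:survive}
\text{each nontrivial element of $F(X)$ survives under $\pi_B$ for all small enough $B$.}
\end{equation}

\begin{prop}\label{prop:curve}
Let $K$ be quasi-projective and let $\rho\colon K\to\PGL_n(\C)$, $n\ge2$, have Zariski dense image. Suppose there is a homomorphism $\psi$ from $K$ to a right-angled Artin group $R$ with $\ker\psi\subset\ker\rho$. Then $\rho$ maps every abelian subgroup of $K$ onto a virtually cyclic group.
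\end{prop}

\begin{proof}
Since $K$ is finitely generated, we may assume that $R$ is. Choose $R$ and $\psi$ so that the number of standard generators is as small as possible. This number is positive because $\rho$ is nontrivial. Decompose $R$ as above and put $L=\psi^{-1}(F(X))$.

The subgroup $L$ is the kernel of the composite $K\to R\to R'$. By minimality, $\rho(L)\ne1$. As $\PGL_n(\C)$ is simple and $L$ is normal in $K$, the group $\rho(L)$ is Zariski dense. In particular $\psi(L)$ is not abelian. By \eqref{eq:survive}, we can choose $B$ so that $\pi_B\psi(L)$ is not abelian.

Set $K_1=\psi^{-1}(F(X)\rtimes B)$ and $\phi_1=\pi_B\psi$. The group $K_1$ has finite index in $K$ and contains $L$. Let $N\trianglelefteq K_1$ be the subgroup given by Lemma \ref{lem:fibre} for the surjection $K_1\to\phi_1(K_1)$.

We claim that $\psi(N\cap L)=1$. Suppose that $g\in N\cap L$ has $\psi(g)\ne1$. Choose a finite-index subgroup $B_2\le B$ with $\pi_{B_2}\psi(g)\ne1$, and set
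\[
K_2=\psi^{-1}(F(X)\rtimes B_2),\qquad \phi_2=\pi_{B_2}\psi .
\]
The group $N\cap K_2$ has finite index in $N$, so it is finitely generated. It is normal in $K_2$ and contains $g$. Hence $\phi_2(N\cap K_2)$ has finite index in the free group $\phi_2(K_2)$. Now $\phi_1|_{K_2}$ factors through $\phi_2$ and kills $N\cap K_2$. So $\phi_1(K_2)$ is finite. This is impossible, because $\phi_1(K_2)$ contains the non-abelian free group $\phi_1(L)$. The claim follows.

Since $[N,L]\subset N\cap L\subset\ker\psi\subset\ker\rho$, the group $\rho(N)$ centralizes the Zariski dense group $\rho(L)$. Hence $\rho(N)=1$. So $\rho|_{K_1}$ factors through $K_1/N$, whose abelian subgroups are cyclic.
\end{proof}

\section{Representations of two affine Hecke algebras}\label{sec:reps}

Let $\Gamma$ be an extended Coxeter diagram. Put $\zeta_s=\exp(2\pi i/p_s)$ if $p_s<\infty$, and $\zeta_s=\exp(2\pi i/3)$ if $p_s=\infty$. Thus $\zeta_s=-1$ exactly when $p_s=2$. Define
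\[
H_\Gamma=\C[A_\Gamma]\big/\big((s-1)(s-\zeta_s): s\in S\big).
\]
This is an Iwahori--Hecke algebra of $W_\Gamma$, so it has a basis indexed by $W_\Gamma$ \cite[\S7.1]{Hum90}. We need two consequences.
\begin{enumerate}
\item The map $A_\Gamma\to H_\Gamma^\times$ factors through $G_\Gamma$.
\item For a subdiagram $\Gamma'\subset\Gamma$, the natural map $H_{\Gamma'}\to H_\Gamma$ is injective.
\end{enumerate}
The goal of this section is the following.

\begin{prop}\label{prop:reps}
Let $\Gamma$ be $\widetilde A_{n-1}(p)$ with $n\ge3$ and $p\ge3$, or $\widetilde C_2(p,q,r)$ with $p,q\ge3$. There is a finite-dimensional $H_\Gamma$-module $V$ such that the resulting map $\rho\colon A_\Gamma\to\PGL(V)$ has Zariski dense image and is injective on a subgroup isomorphic to $\Z^2$.
\end{prop}

\subsection{A density criterion}

A \emph{reflection} is a diagonalizable invertible linear map whose fixed space is a hyperplane. The next lemma is of a well-known kind; compare \cite{BH89} and \cite[Thm.~1.4]{Kat90}.

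\begin{lemma}\label{lem:dense}
Let $H\le\GL(V)$ be irreducible, with infinite image in $\PGL(V)$. Suppose that $H$ is generated by elements $g$ satisfying $(g-1)(g-\zeta_g)=0$ with $\zeta_g\ne0,1$, and that
\begin{enumerate}
\item every generator with $\zeta_g=-1$ is a reflection, and
\item there are two non-commuting generators with $\zeta_g\ne-1$, one of which is a reflection.
\end{enumerate}
Then the image of $H$ in $\PGL(V)$ is Zariski dense.
\end{lemma}

\begin{proof}
Let $\mathbf H^0$ be the identity component of the Zariski closure of $\C^*H$. By Clifford theory, $V$ is the direct sum of its $\mathbf H^0$-isotypic components $V_k$, and $H$ permutes them transitively.

Suppose that a generator $g$ moves some $V_k$, and take $0\neq v\in V_k$. The vector
\[
g^2v=(1+\zeta_g)gv-\zeta_gv
\]
lies in a single component, which forces $\zeta_g=-1$. So $g$ is a reflection. Since $g-1$ is injective on $V_k$, all the components are lines. The generators with $\zeta_g\ne-1$ preserve each line, so they commute. This contradicts (2). Hence there is only one component.

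We can now write $V=V'\otimes M$, with $V'$ an irreducible $\mathbf H^0$-module, and every element of $H$ has the form $A\otimes B$. Since $H$ is infinite modulo scalars, $\dim V'\ge2$. If also $\dim M\ge2$, then the list of eigenvalues $a_ib_j$ of $A\otimes B$ cannot have exactly one entry different from $1$, and $H$ would contain no reflection. So the Lie algebra $\mathfrak h$ of $\mathbf H^0$ acts irreducibly on $V$.

Take a reflection $g\in H$ with eigenvalue $\zeta\ne\pm1$, and write $V=\ell\oplus E$ with $\ell$ its $\zeta$-eigenline and $E$ its fixed hyperplane. Since $1,\zeta,\zeta^{-1}$ are distinct, the eigenspaces of $\operatorname{Ad}g$ give
\[
\mathfrak h=\mathfrak h_0\oplus\mathfrak h_+\oplus\mathfrak h_-,\qquad \mathfrak h_+\subset\Hom(E,\ell),\qquad \mathfrak h_-\subset\Hom(\ell,E),
\]
where $\mathfrak h_0$ preserves $\ell$ and $E$. The subspaces $\ell+\mathfrak h_-\ell$ and $\{v\in E:\mathfrak h_+v=0\}$ are $\mathfrak h$-invariant. So the first is $V$ and the second is $0$. Therefore $\mathfrak h_-=\Hom(\ell,E)$ and $\mathfrak h_+=\Hom(E,\ell)$. These two spaces generate $\mathfrak{sl}(V)$.
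\end{proof}

\subsection{Periodic Burau matrices}

The following matrices are a periodic form of the Burau representation. For $n=3$ and equal eigenvalues, they give a member of Mostow's family \cite{Mos80} with a phase that is not of modulus one.

Fix $n\ge3$ and an $n$-periodic sequence $(\zeta_j)_{j\in\Z}$ of roots of unity different from $1$. Let $V$ have basis $e_1,\dots,e_n$ and dual basis $x_1,\dots,x_n$. Extend the indices to $\Z$ by the rules $e_{j+n}=2e_j$ and $x_{j+n}=x_j/2$. Define
\[
r_j=e_j-e_{j+1},\qquad f_j=\zeta_jx_j+x_{j+1},\qquad R_j(v)=v+f_j(v)r_j .
\]
The map $R_j$ depends only on $j$ modulo $n$. It is a reflection with eigenvalue $\zeta_j$. It satisfies
\[
R_je_{j+1}=e_j,\qquad R_je_j=(1+\zeta_j)e_j-\zeta_je_{j+1},
\]
and it fixes $e_k$ for $k\not\equiv j,j+1 \pmod n$. We also have
\begin{equation}\label{eq:cartan}
f_j(r_j)=\zeta_j-1,\qquad f_j(r_{j+1})=1,\qquad f_j(r_{j-1})=-\zeta_j,
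\end{equation}
and $f_j(r_k)=0$ for $k\not\equiv j-1,j,j+1\pmod n$.

The $r_j$ span $V$, since $r_1+\dots+r_n=-e_1$. The $f_j$ span $V^*$. Indeed, on their common kernel $|x_{j+1}|=|x_j|$ for all $j$, whereas $x_{j+n}=x_j/2$.

\subsection{The diagrams $\widetilde A_{n-1}(p)$}

\begin{proof}[Proof of Proposition \ref{prop:reps} for $\widetilde A_{n-1}(p)$]
Name the generators $s_j$, $j\in\Z/n$, in cyclic order, and let every $\zeta_j$ be their common parameter $\zeta$. Non-adjacent $R_j$ commute. With $\alpha=R_j-1$ and $\beta=R_{j+1}-1$, we have
\[
R_jR_{j+1}R_j-R_{j+1}R_jR_{j+1}=\big(\zeta+f_j(r_{j+1})f_{j+1}(r_j)\big)(\alpha-\beta)=0 .
\]
So $s_j\mapsto R_j$ makes $V$ an $H_\Gamma$-module. A nonzero invariant subspace is not killed by every $f_j$. It therefore contains some $r_j$, and then all of them by \eqref{eq:cartan}. Thus $V$ is irreducible.

Let $\widehat A=A_\Gamma\rtimes\langle\tau\rangle$, where $\tau$ has order $n$ and $\tau s_j\tau^{-1}=s_{j+1}$. The linear map $P\colon e_j\mapsto e_{j+1}$ satisfies $PR_jP^{-1}=R_{j+1}$ and $P^n=2$. So $\tau\mapsto P$ extends $\rho$ to $\widehat A$. Put
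\[
y=s_1s_2\cdots s_{n-1}\tau^{-1},\qquad z=s_{n-1}\cdots s_2s_1\tau .
\]
Then
\[
yz=(s_1\cdots s_{n-1}\cdots s_1)\,s_0,\qquad zy=(s_{n-1}\cdots s_1\cdots s_{n-1})\,s_0 .
\]
The two bracketed words are reduced expressions for the same transposition, so they are equal in the braid group. Hence $y$ and $z$ commute.

The corresponding matrices $Y$ and $Z$ satisfy
\begin{gather*}
Ye_1=\tfrac12e_1,\qquad Ye_j=(1+\zeta)e_1-\zeta e_j\quad(2\le j\le n),\\
Ze_j=e_j\quad(1\le j\le n-1),\qquad |\det Z|=2 .
\end{gather*}
Both are upper triangular. The moduli of their diagonal entries are $(\frac12,1,\dots,1)$ and $(1,\dots,1,2)$. Since $n\ge3$, the product $Y^kZ^l$ is scalar only when $k=l=0$. So $y^n$ and $z^n$ generate a copy of $\Z^2$ in $A_\Gamma$ on which $\rho$ is injective. Lemma \ref{lem:dense} now gives Zariski density.
\end{proof}

\subsection{The diagrams $\widetilde C_2(p,q,r)$}

\begin{proof}[Proof of Proposition \ref{prop:reps} for $\widetilde C_2(p,q,r)$]
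Name the generators $a,b,c$, with labels $p,q,r$. Take $n=4$ and $\zeta_0=\zeta_a$, $\zeta_1=\zeta_3=\zeta_b$, $\zeta_2=\zeta_c$. Let the generators act by
\[
a\mapsto R_0,\qquad b\mapsto R_1R_3,\qquad c\mapsto R_2 .
\]

\emph{The relations.} The maps $R_1$ and $R_3$ act on complementary coordinate planes, and so do $R_0$ and $R_2$. This gives the three quadratic relations and $ac=ca$. Next,
\[
be_2=e_1,\qquad ae_1=e_0,\qquad be_0=e_{-1},\qquad ae_2=e_2,\qquad ae_{-1}=e_{-1}.
\]
Together with the quadratic relations, these formulas determine $a$ and $b$. They are the formulas for the module of the Hecke algebra of $\{a,b\}$ induced from the character $a\mapsto1$, in its standard basis $m,\,bm,\,abm,\,babm$. Hence $abab=baba$. The same argument with the basis $e_4,e_3,e_2,e_1$ gives $cbcb=bcbc$.

\emph{Irreducibility.} An invariant subspace either contains $r_0$ or lies in $\ker f_0$. So it suffices to show that $r_0$ generates $V$ and that $f_0$ generates $V^*$. By \eqref{eq:cartan},
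\[
(b-1)r_0=-\zeta_1r_1+\tfrac12r_3,\qquad (b-1)r_2=r_1-\zeta_1r_3 .
\]
The value of $f_2$ on the first vector is $\zeta_1\zeta_2+\frac12\ne0$. So the submodule generated by $r_0$ contains $r_2$. The two displayed vectors are independent, since $\zeta_1^2\ne\frac12$, so the submodule also contains $r_1$ and $r_3$. Dually,
\[
f_0\circ(b-1)=f_1-2\zeta_0f_3,\qquad f_2\circ(b-1)=-\zeta_2f_1+f_3 .
\]
The first functional takes the value $1+2\zeta_0\zeta_1\ne0$ on $r_2$, and the two are independent since $2\zeta_0\zeta_2\ne1$. So $f_0$ generates every $f_j$.

\emph{The subgroup $\Z^2$.} In $A_\Gamma$, put $w=abc$, $y=wb$ and $z=w^2$. The element $z=(aba)(cbc)$ commutes with $b$ and with $w$, hence with $y$.

The plane $\Pi$ spanned by $e_{-1}$ and $e_0$ is invariant under $b$, which has determinant $\zeta_1$ there. Also $we_0=e_{-1}$ and $we_{-1}=\frac12e_0$. So $z$ acts on $\Pi$ as the scalar $\frac12$, and $y$ has eigenvalues $\frac12$ and $-\zeta_1$ on $\Pi$. If $y^kz^l$ is scalar on $V$, then comparing moduli on $\Pi$ gives $k=0$. The scalar is then $2^{-l}$. Every element of $A_\Gamma$ has determinant of modulus one on $V$, so $l=0$. Thus $\rho$ is injective on $\langle y,z\rangle\cong\Z^2$.

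\emph{Density.} The maps $a$ and $c$ are reflections, and $\zeta_a,\zeta_b\ne-1$. The maps $a$ and $b$ do not commute, since $abe_2=e_0$ and $bae_2=e_1$. So Lemma \ref{lem:dense} applies.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

The remaining diagrams in Theorem \ref{thm:main} reduce to cycles.

\begin{lemma}\label{lem:double}
\leavevmode
\begin{enumerate}
\item Let $t$ be a vertex of $\Gamma$ labelled $2$ whose only neighbour is $s$, and suppose $m_{st}=2k$. Form $\Gamma'$ by deleting $t$ and adding a vertex $s'$ with $p_{s'}=p_s$, with $m_{ss'}=k$, and with $m_{s'x}=m_{sx}$ for all other $x$. Then
\[
G_\Gamma\cong G_{\Gamma'}\rtimes\Z/2\quad\text{and}\quad H_\Gamma\cong H_{\Gamma'}\rtimes\Z/2,
\]
where $t$ exchanges $s$ and $s'$.
\item If $\Gamma=\widetilde G_2(2,p)$ and $\Gamma'=\widetilde A_2(p)$, then
\[
G_\Gamma\cong G_{\Gamma'}\rtimes S_3\quad\text{and}\quad H_\Gamma\cong H_{\Gamma'}\rtimes S_3,
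\]
where $S_3$ permutes the three generators.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $t^2=1$ in both $G_\Gamma$ and $H_\Gamma$. Put $s'=tst$. The relation $(st)^k=(ts)^k$ is then the braid relation of length $k$ between $s$ and $s'$. All other relations involving $s'$ are conjugates by $t$ of relations involving $s$. So the two presentations agree.

For (2), name the generators $t_1,t_2,s$, where $m_{t_2s}=6$. The group $\langle t_1,t_2\rangle=S_3$ acts $2$-transitively on three points, with point stabilizer $\langle t_1\rangle$. So the semidirect product is obtained from $S_3$ by adjoining a generator $s$, subject to its order relation (or quadratic relation), the relation $[s,t_1]=1$, and the braid relation of length $3$ between $s$ and $t_2st_2$. The last relation is $(st_2)^3=(t_2s)^3$.
\end{proof}

Part (1) turns $\widetilde G_2(p,2)$ into $\widetilde A_2(p)$. It turns $\widetilde C_3(2,p,2)$ into $\widetilde B_3(2,p)$, and $\widetilde B_3(2,p)$ into $\widetilde A_3(p)$.

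\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:double} and the two properties of Hecke algebras listed in Section \ref{sec:reps}, there is a diagram $\Gamma_0$ as in Proposition \ref{prop:reps} and a commutative square
\[
\begin{array}{ccc}
A_{\Gamma_0} & \xrightarrow{\ \eta\ } & G_\Gamma\\
\downarrow & & \downarrow\\
H_{\Gamma_0}^\times & \hookrightarrow & H_\Gamma^\times .
\end{array}
\]
We do not need to know whether $G_{\Gamma_0}$ embeds in $G_\Gamma$. The square already shows that $\ker\eta\subset\ker\rho$, where $\rho$ is the representation of Proposition \ref{prop:reps}.

The group $A_{\Gamma_0}$ is quasi-projective. Indeed, an affine Artin group is the fundamental group of the space of regular orbits of its affine Weyl group on the complexified affine space \cite{Dun83}. That space is the quotient of a Zariski open subset of an algebraic torus by a free action of the finite Weyl group.

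Suppose that a finite-index subgroup $G'\le G_\Gamma$ admits an embedding $\iota$ in a right-angled Artin group. Put $K=\eta^{-1}(G')$ and $\psi=\iota\eta|_K$. Then $K$ has finite index in $A_{\Gamma_0}$. So $K$ is quasi-projective, $\rho(K)$ is Zariski dense, and $\rho$ is injective on a copy of $\Z^2$ in $K$. Since $\ker\psi=\ker\eta\subset\ker\rho$, this contradicts Proposition \ref{prop:curve}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:triangle}]
The diagram $\widetilde A_2(p)$ is locally finite for $p=3,4,5$, so the group is $\mathrm{CAT}(0)$ by \cite{Gol23}. It is not virtually special by Theorem \ref{thm:main}. A finitely generated subgroup of a Coxeter group lies in a finitely generated Coxeter group, and so is virtually special by \cite{HW10}.
\end{proof}

\section{The classifications}\label{sec:class}

We use the classification of finite Shephard groups \cite{Gol23}. The connected non-Coxeter diagrams with at least two vertices and finite Shephard group are
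\begin{gather*}
p[m]q\ \ \text{with }\tfrac1p+\tfrac1q+\tfrac2m>1,\qquad\quad p[4]2[3]\cdots[3]2,\\
2[4]3[3]3,\qquad\quad 3[3]3[3]3,\qquad\quad 3[3]3[3]3[3]3,
\end{gather*}
with all labels finite. In particular, none has underlying diagram $D_4$ or $F_4$.

\subsection{Affine diagrams}

\begin{lemma}\label{lem:list}
Let $\Gamma$ be a connected, locally finite, non-Coxeter diagram of affine type with at least three vertices. Then $\Gamma$ is listed either in Theorem \ref{thm:main} or in Theorem \ref{thm:affine}\textup{(3)}.
\end{lemma}

\begin{proof}
Vertex labels are constant along edges labelled $3$. We go through the affine types.
\begin{itemize}
\item Type $\widetilde A_n$ is listed in Theorem \ref{thm:main}.
\item Types $\widetilde D_n$ and $\widetilde E_n$ contain a non-Coxeter $D_4$, and type $\widetilde F_4$ contains a non-Coxeter $F_4$. So they do not occur.
\item For $\widetilde G_2(p,q)$, finiteness of $p[6]q$ forces $p=2$ or $q=2$. Both cases are listed in Theorem \ref{thm:main}.
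\item For $\widetilde C_2(p,q,r)$, either $q=2$, or $p=r=2$, or $q\ge3$ and one end has label at least $3$. The first two cases are listed in Theorem \ref{thm:affine}(3), and the third in Theorem \ref{thm:main}.
\item For $\widetilde B_n(p,q)$ and $\widetilde C_n(p,q,r)$ with $n\ge3$, the case $q=2$ is listed in Theorem \ref{thm:affine}(3). Suppose $q\ge3$. Each subdiagram of type $B_n$ must then be $2[4]3[3]3$. So $\Gamma$ is $\widetilde B_3(2,3)$ or $\widetilde C_3(2,3,2)$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Lemma \ref{lem:list} and Theorem \ref{thm:main} give the implication (1)$\Rightarrow$(3). They also give the last assertion, since subdiagrams of a locally finite diagram are locally finite. A product of free groups is a right-angled Artin group, so (2)$\Rightarrow$(1).

It remains to prove (3)$\Rightarrow$(2). An affine Coxeter group is virtually free abelian. For $\Gamma=\widetilde C_n(p,2,r)$, we claim that
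\[
G_\Gamma\cong(\Z/p*\Z/r)^n\rtimes S_n .
\]
Let $a_j$ and $c_j$ generate the two free factors in the $j$th coordinate. Send the two end vertices of $\Gamma$ to $a_1$ and $c_n$, and the inner vertices to the adjacent transpositions. The relations of $G_\Gamma$ then consist of the Coxeter relations of $S_n$, the order relations, the requirement that $a_1$ and $c_n$ commute with the stabilizers of $1$ and $n$ respectively, and
\[
[a_1,a_2]=[c_{n-1},c_n]=[a_1,c_n]=1 .
\]
Since $S_n$ is $2$-transitive, these relations present the semidirect product. This proves the claim, and the group is virtually a product of free groups.

Finally, by Lemma \ref{lem:double}(1), the group of $\widetilde B_n(p,2)$ has index two in the group of $\widetilde C_n(p,2,2)$. By the same lemma, the group of $\widetilde C_2(2,q,2)$ contains the group of $\widetilde C_2(q,2,q)$ with index two.
\end{proof}

\subsection{Simply laced diagrams}

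\begin{proof}[Proof of Theorem \ref{thm:laced}]
Finite groups are virtually special, and so are Coxeter groups \cite{HW10}. Suppose that $G_\Gamma$ is infinite and $\Gamma$ is not Coxeter. Since $\Gamma$ is connected, all its vertices have the same label $p\ge3$. By local finiteness, $W_\Gamma$ is infinite, so $\Gamma$ is not a path. If $\Gamma$ were a tree, it would contain a non-Coxeter $D_4$, which local finiteness forbids. Hence $\Gamma$ contains a cycle. A shortest cycle is a full subdiagram $\widetilde A_n(p)$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
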